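\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\HH}{\mathbf{H}^3}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\orb}{\mathrm{orb}}

\title{Knot commensurability and the Smith conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boileau, Boyer, Cebanu and Walsh proved that a hyperbolic knot is cyclically commensurable with at most two other knots, and that in the absence of hidden symmetries commensurability implies cyclic commensurability. We give a short derivation of these results from the Smith conjecture and the cyclic surgery theorem. The orbifold theorem, Perelman's work and the knot complement theorem are not needed, and reduction to a finite field takes the place of hyperbolic drilling and filling.
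\end{abstract}

\section{Introduction}

All $3$-manifolds and $3$-orbifolds below are oriented, and homeomorphisms, covers and group actions respect the orientations. Knots lie in $S^3$ and are counted up to homeomorphism of $S^3$. If $K$ is a hyperbolic knot, we call any lattice $\Gamma\subset\PSL(2,\CC)$ with $S^3\setminus K\cong\HH/\Gamma$ a \emph{group of $K$}.

Two hyperbolic knots are \emph{commensurable} when their complements share a finite cover, and \emph{cyclically commensurable} when they share a finite cyclic cover. Write $N^+(\Gamma)$ and $C^+(\Gamma)$ for the normalizer and the commensurator of $\Gamma$ in $\PSL(2,\CC)$. The knot has \emph{hidden symmetries} if these groups differ. A commensurability class is \emph{flexible} if it has a minimal orbifold, covered by all its members, with a single cusp whose cross-section is a torus or $S^2(2,2,2,2)$.

Neumann and Reid \cite{NR} showed that the knots in flexible classes are exactly those without hidden symmetries. For many years the figure-eight knot and the two dodecahedral knots were the only known knots with hidden symmetries. DeBlois, Gharagozlou and Hoffman \cite{DGH} have since found more. The motivating problem is the following.

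\begin{conjecture}[Reid--Walsh \cite{RW}]
No hyperbolic knot is commensurable with more than two other knots.
\end{conjecture}

Hoffman \cite{Ho1} found infinitely many classes which attain this bound. Boileau, Boyer, Cebanu and Walsh settled the flexible case in the next two theorems \cite[Theorems 1.2 and 1.4]{BBCW}, and our purpose is to prove these more simply.

\begin{theorem}\label{th:flexible}
At most three hyperbolic knots have their complements in any one flexible commensurability class.
\end{theorem}

\begin{theorem}\label{th:cyclic}
Let $K$ be a hyperbolic knot.\\
$(1)$ If $K$ has no hidden symmetries, then every hyperbolic knot commensurable with $K$ is cyclically commensurable with $K$.\\
$(2)$ At most three hyperbolic knots, $K$ included, are cyclically commensurable with $K$.
\end{theorem}

Besides Mostow--Prasad rigidity and textbook material, we quote two results: the Smith conjecture and the cyclic surgery theorem. Something like the latter is to be expected, since lens space surgeries of different orders on $K$ produce different knots cyclically commensurable with $K$. The proof in \cite{BBCW} uses both results as well. In addition it uses the orbifold theorem and Perelman's work, the structure of orbi-lens spaces, the hyperbolicity of geodesic link complements, hyperbolic Dehn surgery, the knot complement theorem \cite{GL}, and covering theorems from \cite{GW,Re}. None of these is invoked here. (Thurston's work on Haken manifolds does remain in the background, inside the two results we quote.)

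We keep the plan of \cite{BBCW}: view the meridians of the knots as slopes on one orbifold, replace its singular circles by nonsingular solid tori, and apply the cyclic surgery theorem. The savings come from three points.
\begin{itemize}
\item The orbifold can be written down directly. Its group is generated by the parabolic elements of $N^+(\Gamma)$, and each knot group in it is the normal closure of a meridian.
\item There is no need to know that a cyclic action on $S^3$ is linear. The Smith conjecture alone shows that surgery on a singular circle almost always turns one cyclic quotient of $S^3$ into another (Lemma \ref{lem:refill}).
\item There is no need to make the resulting manifold hyperbolic. It is enough to choose the surgery slopes in the kernel of a representation over a finite field (Lemmas \ref{lem:criterion} and \ref{lem:distance}).
\end{itemize}

The first point reorganizes known ideas. The normality of the knot group is due to Gonz\'alez-Acu\~na and Whitten \cite{GW} and to Reid \cite{Re}. The decomposition and the normal closure in Lemma \ref{lem:normal} occur in Hoffman's papers \cite{Ho2,Ho3}, as does the subgroup generated by parabolics; see also \cite{RW}. The use of commuting translations in Proposition \ref{prop:common}(a) comes from \cite[Proposition 4.1]{BBCW}. We have not seen the other two points used elsewhere, although the passage to a finite field is Malcev's classical device \cite{Ma}.

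In \S\ref{sec:slopes} we put the cyclic surgery theorem in the form we need, and \S\ref{sec:quotients} treats surgery on singular circles. Theorems \ref{th:flexible} and \ref{th:cyclic} are proved in \S\ref{sec:proof}.

\section{Slopes and cyclic fillings}\label{sec:slopes}

We regard a \emph{slope} on a torus as a primitive element of its fundamental group, taken up to inversion. The \emph{distance} $\Delta(\alpha,\beta)$ of two slopes is the absolute value of their intersection number. If $M$ is a $3$-manifold or $3$-orbifold bounded by a torus, $M(\alpha)$ is obtained by attaching a nonsingular solid torus with meridian $\alpha$. For a manifold $M$, the slope $\alpha$ is \emph{cyclic} if $\pi_1(M(\alpha))$ is cyclic.

\begin{theorem}[Cyclic surgery theorem \cite{CGLS}]\label{th:cgls}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold bounded by a torus. If $M$ is not Seifert fibred, then any two cyclic slopes have distance at most $1$.
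\end{theorem}

A representation can stand in for the two topological hypotheses. For a field $k$, let $\PSL(2,k)$ act on $k\cup\{\infty\}$, and call the elements $z\mapsto z+b$ \emph{translations}.

\begin{lemma}\label{lem:criterion}
Let $\alpha,\beta$ be cyclic slopes of a compact, connected $3$-manifold $M$ bounded by a torus. Suppose that there is a homomorphism $\rho:\pi_1(M)\to\PSL(2,k)$ such that\\
$(a)$ $\rho(\alpha)$ and $\rho(\beta)$ are translations, and neither $\rho(\alpha\beta)$ nor $\rho(\alpha\beta^{-1})$ is trivial;\\
$(b)$ the image of $\rho$ does not fix $\infty$.\\
Then $\Delta(\alpha,\beta)\le1$.
\end{lemma}

\begin{proof}
Assume that $\Delta(\alpha,\beta)\ge2$. Write $M=M_0\#Y$ with $M_0$ irreducible and $Y$ closed, and put $G=\pi_1(M_0)$. We have
\begin{equation}\label{eq:free}
\pi_1(M(\alpha))=\pi_1(M_0(\alpha))*\pi_1(Y),
\end{equation}
and likewise for $\beta$. So both slopes are cyclic for $M_0$, and $M_0$ is Seifert fibred by Theorem \ref{th:cgls}.

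We claim that one of $\alpha\beta^{\pm1}$ generates a normal subgroup of $G$. This follows from the usual description of Seifert fillings (cf.\ \cite{He}). It is clear for a solid torus. Otherwise we can choose a fibration whose base $B$ is neither a disc with at most one cone point nor a M\"obius band without cone points, since the manifold which fibres over the latter also fibres over $D^2(2,2)$. Let $h$ be the fibre slope and $d=\Delta(\alpha,h)$. Killing $h$ in $\pi_1(M_0(\alpha))$ shows that
\[
\pi_1^{\orb}(B)/\langle\!\langle(\partial B)^d\rangle\!\rangle
\]
is cyclic. Our choice of $B$ excludes $d=0$. It also excludes $d\ge2$: the group is then that of $B$ capped off by a disc with one cone point, and a closed surface with cone points has cyclic orbifold group only if it is a sphere with at most two of them or a projective plane with at most one. Hence $\Delta(\alpha,h)=1$, and similarly $\Delta(\beta,h)=1$. So one of $\alpha\beta^{\pm1}$ is a power of $h$. As $\langle h\rangle$ is normal in $G$, the claim follows.

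By $(a)$, then, $\rho(G)$ normalizes a non-trivial group of translations, so it fixes $\infty$. By $(b)$ we get $\pi_1(Y)\ne1$, and \eqref{eq:free} forces $M_0(\alpha)$ and $M_0(\beta)$ to be simply connected. Thus $G$ is generated by conjugates of $\alpha$. These all map to translations, so $\rho(G)$ is abelian. But each of $\alpha,\beta$ generates $H_1(M_0)\cong\ZZ$, so one of $\alpha\beta^{\pm1}$ is null-homologous in $M_0$ and lies in the kernel of $\rho$. This contradicts $(a)$.
\end{proof}

\section{Cyclic quotients of the $3$-sphere}\label{sec:quotients}

By a \emph{cyclic quotient} we mean an orbifold $S^3/Z$, where $Z$ is a finite cyclic group of diffeomorphisms. We do not assume that $Z$ acts linearly. The point stabilizers are cyclic groups of rotations, so the singular set is a link, possibly empty.

\begin{theorem}[Smith conjecture \cite{MB}]\label{th:smith}
The fixed point set of a non-trivial, orientation-preserving diffeomorphism of $S^3$ of finite order is either empty or an unknotted circle.
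\end{theorem}

\begin{lemma}\label{lem:refill}
Let $W$ be the exterior of one singular circle in a cyclic quotient $S^3/Z$. Then $W(s)$ is a cyclic quotient for every slope $s$ on $\partial W$, with at most one exception.
\end{lemma}

\begin{proof}
A circle in $S^3$ lying over the given one is fixed pointwise by some $g\ne1$ in $Z$. By Theorem \ref{th:smith} it is unknotted and is the whole fixed point set of $g$, which is $Z$-invariant as $Z$ is abelian. So the preimage of $W$ is a solid torus, and the universal cover of $W$ is $D^2\times\mathbb{R}$. This has connected boundary, so $\pi_1(\partial W)\cong\ZZ^2$ maps onto $G=\pi_1^{\orb}(W)$. Thus $G$ is abelian and contains $\ZZ$ with finite index. It follows that all slopes but one have infinite order in $G$.

Let $s$ be such a slope. The group $Z'=G/\langle s\rangle$ is finite, and it is cyclic because it is a quotient of $\ZZ^2/\langle s\rangle\cong\ZZ$. It acts on $V=(D^2\times\mathbb{R})/\langle s\rangle$ with quotient $W$. Since $\langle s\rangle$ is torsion-free, $V$ is a manifold. It is compact, orientable and irreducible with fundamental group $\ZZ$, so it is a solid torus. The slope $s$ lifts to a simple closed curve on $\partial V$ which generates $\pi_1(V)$, and filling $V$ along this curve gives $S^3$. Because $s$ lifts, the cover $\partial V\to\partial W$ extends to an unbranched cover of the filling solid tori with the same deck group. Hence $W(s)=S^3/Z'$.
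\end{proof}

\section{Proof of Theorems \ref{th:flexible} and \ref{th:cyclic}}\label{sec:proof}

Two properties of the group of a hyperbolic knot are used repeatedly: it is transitive on its parabolic fixed points, and it is generated by the conjugates of a meridian. Recall also that commensurable lattices have the same parabolic fixed points, and that the normalizer of a lattice is a lattice. The stabilizer of $\infty$ in a group $G$ is denoted $G_\infty$.

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a knot group with a meridian $\mu$ fixing $\infty$, and let $G\supset\Gamma$ be a lattice. Then $G=\Gamma G_\infty$. If every element of $G_\infty$ has the form $z\mapsto\pm z+b$, then $\Gamma$ is the normal closure of $\mu$ in $G$.
\end{lemma}

\begin{proof}
For $g\in G$, the point $g(\infty)$ is a parabolic fixed point of $\Gamma$, so $g=\gamma t$ with $\gamma\in\Gamma$ and $t\in G_\infty$. Under the further hypothesis, $g\mu g^{-1}=\gamma\mu^{\pm1}\gamma^{-1}$. These elements lie in $\Gamma$ and generate it.
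\end{proof}

Now fix a hyperbolic knot $K$, and a group $\Gamma$ of $K$ with a meridian $\mu$ fixing $\infty$. Let $T\cong\ZZ^2$ be the group of translations in $N^+(\Gamma)$, and set
\[
\Lambda=\Gamma T .
\]
This is a lattice, and $\Lambda_\infty=T$ because $\Gamma_\infty\subset T$. Every parabolic element of $N^+(\Gamma)$ is conjugate into $T$ by an element of $\Gamma$, and therefore belongs to $\Lambda$.

\begin{proposition}\label{prop:common}
A hyperbolic knot $K'$ commensurable with $K$ has a group contained in $\Lambda$ in each of the following cases:\\
$(a)$ $K'$ is cyclically commensurable with $K$;\\
$(b)$ $K$ has no hidden symmetries;\\
$(c)$ the commensurability class of $S^3\setminus K$ is flexible.\\
Conversely, any two knots with groups in $\Lambda$ are cyclically commensurable.
\end{proposition}

\begin{proof}
Knot groups are generated by parabolics, so it suffices to find a group $\Gamma'$ of $K'$ in $N^+(\Gamma)$. In each case Mostow--Prasad rigidity provides the choice of $\Gamma'$.

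$(a)$ Choose $\Gamma'$ so that some subgroup $H$ is normal in both $\Gamma$ and $\Gamma'$, with finite cyclic quotients. Let $\mu'$ be a meridian in $\Gamma'$ fixing $\infty$. An abelian quotient of a knot group is generated by the meridian, so $\Gamma=H\langle\mu\rangle$ and $\Gamma'=H\langle\mu'\rangle$. Since $\mu'$ normalizes $H$ and commutes with $\mu$, it normalizes $\Gamma$. Hence $\Gamma'\subset N^+(\Gamma)$.

$(b)$ Choose $\Gamma'$ commensurable with $\Gamma$. Then $\Gamma'\subset C^+(\Gamma')=C^+(\Gamma)=N^+(\Gamma)$.

$(c)$ Write the minimal orbifold as $\HH/G$ with $G\supset\Gamma$, and choose $\Gamma'\subset G$. Flexibility says that the elements of $G_\infty$ have the form $z\mapsto\pm z+b$, so $G\subset N^+(\Gamma)$ by Lemma \ref{lem:normal}.

For the converse, let $\Gamma',\Gamma''\subset\Lambda$ be knot groups. By Lemma \ref{lem:normal}, $\Gamma''$ is normal in $\Lambda=\Gamma''T$, so $\Lambda/\Gamma''$ is a finite abelian group. Its subgroup $\Gamma'/(\Gamma'\cap\Gamma'')$ is an abelian quotient of a knot group, hence cyclic. By symmetry $\Gamma''/(\Gamma'\cap\Gamma'')$ is cyclic too, and $\HH/(\Gamma'\cap\Gamma'')$ is the required cover.
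\end{proof}

In particular, cyclic commensurability is an equivalence relation on hyperbolic knots, and the class of $K$ consists of the knots with a group in $\Lambda$. For each such knot, choose a group in $\Lambda$ and a meridian in that group which fixes $\infty$. We call this element of $T$ \emph{the meridian} of the knot. Let $\OO$ be the compact orbifold obtained from $\HH/\Lambda$ by removing an open horoball neighbourhood of its only cusp. Its boundary is the torus $\CC/T$.

\begin{theorem}\label{th:slopes}
The meridians of the knots with a group in $\Lambda$ have the following properties.\\
$(1)$ Each is a slope on $\partial\OO$.\\
$(2)$ Different knots give different slopes.\\
$(3)$ Any two of these slopes have distance at most $1$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{th:flexible} and \ref{th:cyclic}]
Theorem \ref{th:cyclic}(1) follows from case $(b)$ and the converse part of Proposition \ref{prop:common}. By Theorem \ref{th:slopes}, the meridians of two different knots form a basis of $T$, so they have different non-zero images in $T\otimes\ZZ/2\cong(\ZZ/2)^2$. Hence at most three knots have a group in $\Lambda$. Cases $(a)$ and $(c)$ of Proposition \ref{prop:common} now give Theorem \ref{th:cyclic}(2) and Theorem \ref{th:flexible}.
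\end{proof}

It remains to prove Theorem \ref{th:slopes}. Assertion (2) follows from Lemma \ref{lem:normal}. Indeed, if two meridians agree up to inversion, then so do their normal closures in $\Lambda$, which are the two knot groups. The complements are therefore identified, meridian to meridian, and the knots are equivalent. The next lemma contains assertion (1).

\begin{lemma}\label{lem:meridian}
Let $K'$ have group $\Gamma'\subset\Lambda$ and meridian $\alpha$. Then $\alpha$ is primitive in $T$, and $\OO(\alpha)$ is a cyclic quotient.
\end{lemma}

\begin{proof}
Let $E\subset\HH/\Gamma'$ be the preimage of $\OO$; it is the exterior of $K'$. By Lemma \ref{lem:normal}, the finite group $Z=\Lambda/\Gamma'=T/\Gamma'_\infty$ acts on $E$ with quotient $\OO$, and it acts on $\partial E=\CC/\Gamma'_\infty$ by translations. Write $S^3=E\cup(D^2\times S^1)$, where the gluing map is affine and $K'=\{0\}\times S^1$. The action extends to $S^3$ by rotating the two factors of $D^2\times S^1$.

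If $\alpha=\nu^n$ with $\nu\in T$ and $n\ge2$, then $\nu$ acts with order $n$ on $D^2$ and trivially on $S^1$. It thus fixes the non-trivial knot $K'$ pointwise, contrary to Theorem \ref{th:smith}. So $\alpha$ is primitive. Consequently $Z$ is a quotient of $T/\langle\alpha\rangle\cong\ZZ$, it acts freely on the factor $S^1$, and $(D^2\times S^1)/Z$ is a nonsingular solid torus with meridian $\alpha$. Hence $\OO(\alpha)=S^3/Z$.
\end{proof}

Together with Lemma \ref{lem:meridian}, the last lemma gives assertion (3).

\begin{lemma}\label{lem:distance}
If $\OO(\alpha)$ and $\OO(\beta)$ are cyclic quotients, then $\Delta(\alpha,\beta)\le1$.
\end{lemma}

\begin{proof}
We may assume that the slopes are different. The singular set of $\OO$ is that of $\OO(\alpha)$, so it consists of $r\ge0$ disjoint circles, which are closed geodesics. Remove thin open tubes about them to obtain a manifold $X$ with boundary tori $\partial\OO,S_1,\dots,S_r$. Inclusion induces a surjection $\pi_1(X)\to\Lambda$. The image of $\pi_1(S_j)$ fixes both ends of a geodesic in $\HH$, so some $g_j\in\PSL(2,\CC)$ conjugates it into the diagonal subgroup.

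Write $\alpha(z)=z+a$ and $\beta(z)=z+b$, and let $c\ne0$ be the lower left entry of an element of $\Lambda$ which moves $\infty$. Let $R\subset\CC$ be the ring generated by the matrix entries of a finite generating set of $\Lambda$, the entries of $g_1,\dots,g_r$, and the inverses of $a+b$, $a-b$ and $c$. Since $R$ is a finitely generated ring, its quotient $k$ by a maximal ideal is a finite field. Reducing entries gives
\[
\rho:\pi_1(X)\longrightarrow\Lambda\longrightarrow\PSL(2,k).
\]
The units $a\pm b$ and $c$ are non-zero in $k$, so $\rho$ satisfies conditions $(a)$ and $(b)$ of Lemma \ref{lem:criterion}.

The group $\rho(\pi_1(S_j))$ is conjugate into the diagonal subgroup $k^*/\{\pm1\}$, so it is cyclic, of order $n$ say. In a suitable basis of $\pi_1(S_j)$ the kernel is $\ZZ\oplus n\ZZ$. Thus $\rho$ kills infinitely many slopes on $S_j$, for instance $(1,mn)$ for all $m\in\ZZ$.

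Now replace the singular tubes of $\OO$, one at a time, by nonsingular solid tori whose meridians are killed by $\rho$. By Lemma \ref{lem:refill}, the $\alpha$- and $\beta$-fillings both remain cyclic quotients provided that we avoid at most two slopes at each step, and we do so. After $r$ steps we have a manifold $M$ with boundary $\partial\OO$. Its fillings $M(\alpha)$ and $M(\beta)$ are cyclic quotients with no singular points, so $\alpha$ and $\beta$ are cyclic slopes of $M$. By construction $\rho$ factors through the quotient $\pi_1(M)$ of $\pi_1(X)$, and Lemma \ref{lem:criterion} gives $\Delta(\alpha,\beta)\le1$.
\end{proof}

\end{document}
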